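# Enzymatic erasure of copolymers at finite memory and finite speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Depolymerization by an arbitrary Markovian enzyme, with or without chemical fuel, is shown to produce at least the entropy $H_N+\ln[\kappa/(\kappa-|v|)]$ per monomer, in units of Boltzmann's constant. Here $v$ is the speed, $\kappa$ bounds the detachment rate, and $H_N$ is the least uncertainty about the next monomer that an $N$-state automaton can reach. The constant $H_N$ is optimal for every $N$ and every stationary sequence. Transient regrowth forces nearly reversible enzymes to update their memory deterministically, so that they cannot in general reach the quasi-static cost of externally driven erasers. The minimum dissipation is obtained exactly for a sequence of doublets and, to second order, for weakly correlated Markov sequences.

## I. Introduction

The erasure of information has a thermodynamic cost [1,2]. Andrieux and Gaspard [3] showed that a copolymer with information $\bar I_\infty$ per monomer, decomposing at the speed $v<0$, obeys

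$$\frac1k\frac{d_{\rm i}S}{dt}\ \ge\ |v|\,\bar I_\infty . \tag{1}$$

They also solved a model whose rates depend only on the last monomer, for which the threshold is the larger singlet information. For rates depending on a fixed number of neighbors, the threshold is a conditional entropy [4,5]. Internal states of the catalyst have been studied mainly for growth [6,7], and rigorous recurrence criteria are available for finite-range kinetics [8].

The role of memory is better understood for devices driven by an external protocol. Their quasi-static cost is set by how well their memory predicts the next symbol [9,10], and a finite-state version of Landauer's principle holds for individual sequences [11]. Such devices advance by one symbol per cycle. An enzyme is autonomous, and near equilibrium it regrows and removes many monomers for each one that it erases.

The purpose of this paper is to replace Eq. (1) by a sharp bound that accounts for memory, speed and regrowth. An exact decomposition of the entropy production gives the bound and contains those of Refs. [3–5]. It also isolates a cost due to the scrambling of the memory by regrowth, which separates enzymes from driven devices. Solvable mechanisms then show that the bound is optimal.

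## II. Stochastic depolymerization by an enzyme

The copolymer is a word $\omega$ over $M$ species, in a solution of fixed composition. An enzyme with finitely many states $y$ is bound to its reactive end. Monomers can attach in $N$ of these states, which are called *open* and denoted by $s$ or $t$. The reactions are

$$(\omega m,y)\ \underset{w_m(y',y)}{\overset{w_m(y,y')}{\rightleftharpoons}}\ (\omega m,y'),\qquad\quad (\omega m,y)\ \underset{a_m(s,y)}{\overset{d_m(y,s)}{\rightleftharpoons}}\ (\omega,s)+m . \tag{2}$$

A rate is positive if and only if its reverse is positive, and $\sum_s d_m(y,s)\le\kappa$. The rates are otherwise arbitrary, as is the number of states that are not open. The model of Ref. [3] has a single state. Kinetics of order $r$ [4,5] corresponds to $N=M^r$, the last $r$ monomers being regarded as the state of the enzyme.

By local detailed balance, each jump releases the entropy $k\ln(\text{rate}/\text{reverse rate})$. These ratios need not derive from a free enthalpy of the chain, because the reactions may be coupled to fuels. One channel per transition suffices: by the log-sum inequality, merging parallel channels cannot increase the mean dissipation.

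The monomers $m_1,m_2,\dots$ of the initial copolymer are numbered in their order of erasure. They form a stationary random sequence in which every species occurs. Its block informations are $\bar I_l=H(m_1\cdots m_l)/l$, with limit $\bar I_\infty$. The enzyme starts in an open state drawn from a distribution $p_0$, independently of the sequence.

*Step* $j$ lasts from the first exposure of $m_j$ at the tip until its detachment, and it starts in some open state $s_j$. Every step that can occur is assumed to have a finite mean duration. Since the rates see only the last monomer, a step does not depend on the rest of the initial chain. Let $R_m(y,s')$ be the probability that a monomer $m$, exposed in the state $y$, leaves the enzyme in $s'$ when it detaches. Then $s_{j+1}$ is drawn from $R_{m_j}(s_j,\cdot)$. The stochastic matrices $R_m(s,s')$ thus define an $N$-state *automaton* reading the sequence. It is *deterministic* if all their entries are 0 or 1.

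A steady regime always exists. Extend the sequence to negative indices, and define on square-integrable row-vector functions of the past the operator

$$(Uu)(\dots,m_{-1},m_0)=u(\dots,m_{-1})\,R_{m_0}.$$

Stochastic matrices contract the $\ell^1$ norm, so $\|U^j\|\le\sqrt N$. By the mean ergodic theorem for power-bounded operators on a Hilbert space [12], the Cesàro averages of $U^jp_0$ converge to a solution of $u=Uu$. Any solution whose values are probability vectors will be called a *stationary memory*. It gives the law of $s_1$ conditioned on the past, and it defines the pair law $\nu(m,s)=\langle u_s\,\delta_{m,m_1}\rangle$. This law satisfies

$$\sum_{m,s}\nu(m,s)R_m(s,s')=\nu(s')\equiv\sum_m\nu(m,s'). \tag{3}$$

A step started from $\nu$ has the mean duration $1/|v|$ and releases the mean entropy $k\sigma$. For a given sequence, the configuration at the end of a step is known up to $N$ possibilities, so its Shannon entropy remains bounded. Therefore $d_{\rm i}S/dt=k|v|\sigma$. Without fuel, $kT\sigma$ is the free enthalpy $\bar g$ of Ref. [3].

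The uncertainty of the automaton about the next monomer is

$$H_\nu=-\sum_{m,s}\nu(m,s)\ln\nu(m|s).$$

Let $H_N$ be its infimum over all $N$-state automata started independently of the sequence. In particular, $H_1=\bar I_1$. Given $s_1,m_1,\dots,m_{j-1}$, the state $s_j$ is independent of $m_j$. Hence

$$l\,\bar I_l\ \le\ H(s_1)+\sum_{j=1}^l H(m_j|s_1,m_1,\dots,m_{j-1})\ \le\ \ln N+l\,H_\nu \tag{4}$$

for every $l$, and $H_N\ge\bar I_\infty$.

## III. Thermodynamics of enzymatic depolymerization

Consider one step started from $\nu$. Let $f(m,y)$ be the mean time during which the enzyme is in the state $y$ and the tip is a monomer $m$, either original or regrown. For open states, set

$$f(s)=\sum_m f(m,s),\qquad q(m|s)=\frac{f(m,s)}{f(s)} .$$

States that are never visited are left out. We write $q_s$ and $\nu_s$ for the distributions $q(\cdot|s)$ and $\nu(\cdot|s)$, and $D$ for the Kullback–Leibler divergence.

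An *excursion* runs from the attachment of a monomer to the detachment of that same monomer. In the state $s$, excursions that end in $t$ are launched at the rate

$$K(s,t)=\sum_{m,y}a_m(s,y)R_m(y,t),$$

whatever the underlying monomer. Their mean number is $C(s,t)=f(s)K(s,t)$.

Finally, form a finite graph with the nodes $(m,y)$ and $s$. Its edges $(m,y)\leftrightarrow(m,y')$ and $(m,y)\leftrightarrow s$ are the reactions (2). The mean number $J$ of jumps along a directed edge is its rate multiplied by the value of $f$ at its origin. Let $\bar J$ denote the mean number of reverse jumps.

**Result 1.** *Every enzyme with $N$ open states obeys the identity*

$$\sigma=H_\nu+\Delta+\Pi+\Xi , \tag{5}$$

*with the non-negative terms*

$$\Delta=\sum_s\nu(s)D(\nu_s\|q_s),\qquad \Pi=\sum_{\rm edges}(J-\bar J)\ln\frac{J}{\bar J},\qquad \Xi=\sum_{s,t}C(s,t)\,D(q_s\|q_t).$$

*Moreover,*

$$\frac1k\frac{d_{\rm i}S}{dt}\ \ge\ |v|\,\big[H_N+\Lambda(v)\big],\qquad \Lambda(v)\equiv\ln\frac{\kappa}{\kappa-|v|}. \tag{6}$$

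The derivation is as follows. If $J>0$, both ends of the edge have $f>0$. For the last detachment of the step, this is ensured by Eq. (3). Hence $\bar J>0$, and

$$\ln\frac{\text{rate}}{\text{reverse rate}}=\ln\frac J{\bar J}+\ln\frac{f(\text{arrival})}{f(\text{origin})}.$$

Summing over the jumps gives

$$\sigma=\Pi+\sum_x\Phi(x)\ln f(x), \tag{7}$$

where $\Phi(x)$ is the net number of jumps entering the node $x$ along the edges of the graph.

Apart from these edges, the pair $(m,y)$ is entered only at the start of the step or at the end of an excursion, and it is left only at the start of an excursion. Thus $\Phi(m,y)=0$ if $y$ is not open, and

$$\Phi(m,s)=-\nu(m,s)+\sum_t\big[q(m|s)C(s,t)-q(m|t)C(t,s)\big].$$

Every attachment starts an excursion, and every detachment but the last ends one. With Eq. (3), this gives

$$\Phi(s)=\nu(s)+\sum_t\big[C(t,s)-C(s,t)\big].$$

In Eq. (7), the terms containing $\nu$ add up to $-\sum\nu(m,s)\ln q(m|s)=H_\nu+\Delta$. The terms containing $C$ add up to

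$$\sum_{s,t}C(s,t)\sum_m q(m|s)\ln\frac{f(m,s)f(t)}{f(m,t)f(s)}=\Xi ,$$

which proves Eq. (5).

Let $n$ be the mean number of detachments in the step, so that there are $n-1$ attachments on average. Keep only these reactions in $\Pi$ and apply the log-sum inequality to each direction:

$$\Pi\ \ge\ n\ln\frac n{n-1}+(n-1)\ln\frac{n-1}n=\ln\frac n{n-1}.$$

Since $n\le\kappa/|v|$, we get $\Pi\ge\Lambda(v)$ and Eq. (6). This use of the log-sum inequality is familiar from thermodynamic speed limits [13,14]. ∎

The term $\Delta$ measures the mismatch between the original sequence and what the enzyme usually sees at the tip. The term $\Pi$ is the kinetic dissipation. The term $\Xi$ is paid when an excursion returns the enzyme to a state that makes a different prediction. A related cost of refeeding appears for a memoryless tape that can move backward [15].

The identity (5) uses no property of $\nu$ other than Eq. (3). It therefore holds for a single given sequence, with $\nu$ any limit point of the laws of $(m_j,s_j)$ averaged over $j$. If this sequence has block frequencies, as in Ref. [3], Eq. (4) applied at a random position gives $\sigma\ge\bar I_l-(\ln N)/l+\Lambda(v)$ for every $l$.

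For kinetics of order $r$, $H_\nu$ is the conditional entropy of Ref. [5], whose bound is thus raised by $\Lambda(v)$. For a single state with detachment rates $\kappa_{-m}$ and composition $\bar\mu_m$, Eq. (5) reduces to

$$\sigma=-\sum_m\bar\mu_m\ln\big[\,|v|\,(f(m)-\bar\mu_m/\kappa_{-m})\big].$$

The brackets add up to $1-|v|/v_{\max}$, where $1/v_{\max}=\sum_m\bar\mu_m/\kappa_{-m}$. Gibbs' inequality then returns the optimum $\bar I_1-\ln(1-|v|/v_{\max})$ of Ref. [3].

*Nearly reversible erasure.* A driven device can run any automaton quasi-statically at the cost $H(m_j,s_j)-H(s_{j+1})=H_\nu$ [9,10], so its optimum is $H_N$. The best automaton may be random, as is well known in finite-memory inference [16]. We now show that a nearly reversible enzyme cannot use this randomness.

Let $\sigma_N$ be the infimum of $\sigma$ over all enzymes with $N$ open states, at any speed. Let $H_N^{\rm det}$ be the infimum of $H_\nu$ over deterministic $N$-state automata and all their stationary memories. Write $\varepsilon=\sigma-H_\nu$ for the excess dissipation.

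**Result 2.** *Along any sequence of enzymes with $N$ open states and $\varepsilon\to0$, one has $\liminf\sigma\ge H_N^{\rm det}$. Consequently, $\sigma_N>H_N$ whenever $H_N^{\rm det}>H_N$.*

The derivation rests on two inequalities. Let $G_m(y,s)$ be the mean time that a monomer $m$, exposed in the state $y$, spends at the tip with the enzyme in the state $s$ before it detaches. Define

$$A_m(s',s)=\sum_y a_m(s',y)G_m(y,s),\qquad \tilde R_m(s,s')=\frac{f(s')A_m(s',s)}{f(m,s)},$$

$$\alpha(m,s)=\frac{\sum_{s_0}\nu(m,s_0)G_m(s_0,s)}{f(m,s)} .$$

Splitting $f(m,s)$ between regrown and original monomers shows that $\sum_{s'}\tilde R_m(s,s')+\alpha(m,s)=1$.

Let $k\Sigma$ be the entropy released along a path from $(m,s)$ to the exit $s'$. Multiplying the probability of this path by $e^{-\Sigma}$ replaces each rate by its reverse. The product is then the attachment rate out of $s'$, times the probability of the rest of the reversed path, times the mean holding time in $(m,s)$. Its sum over all such paths is $A_m(s',s)$. By Jensen's inequality, the mean of $\Sigma$ over these paths is at least $\ln[R_m(s,s')/A_m(s',s)]$. Averaging and using Eq. (3) gives the first inequality,

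$$\varepsilon\ \ge\ \Delta+\sum_{m,s}\nu(m,s)\sum_{s'}R_m(s,s')\ln\frac{R_m(s,s')}{\tilde R_m(s,s')} . \tag{8}$$

Each inner sum is a divergence, once $\tilde R$ is completed by the extra outcome of weight $\alpha$.

The second inequality is

$$C(s',t')\ \ge\ \frac{\tilde R_m(s,s')\,R_m(t,t')}{\dfrac{\alpha(m,s)}{\nu(m,s)}+\dfrac1{q(m|s)\,C(s,t)}} , \tag{9}$$

where the second term of the denominator is absent if $t=s$.

To prove it, put $G=G_m(s,s)$ and note that $G/f(m,s)\le\alpha(m,s)/\nu(m,s)$. Consider the excursions from $s'$ that attach a monomer $m$ and visit the state $s$ while this monomer is at the tip. Starting from $y$, such a visit has the probability $G_m(y,s)/G$. The mean number of these excursions is therefore $\tilde R_m(s,s')f(m,s)/G$. A fraction $R_m(s,t')$ of them ends in $t'$, which settles the case $t=s$.

For $t\ne s$, let $p$ be the probability of going from $(m,s)$ to $(m,t)$ before this monomer detaches. Let $G'$ be the mean time spent in $(m,s)$ before either event. An excursion from $s$ to $t$ is one way to reach $(m,t)$, so $p\ge G'K(s,t)$. Also $G\le G'+pG$ by the Markov property. Hence

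$$p\ \ge\ \frac{GK(s,t)}{1+GK(s,t)} .$$

At least a fraction $pR_m(t,t')$ of the excursions considered ends in $t'$. Since $f(m,s)K(s,t)=q(m|s)C(s,t)$, Eq. (9) follows.

Now take enzymes with $\varepsilon\to0$. Pass to a subsequence along which $\nu$, $R$ and $q$ converge, and $C$ converges in $[0,\infty]$. Retain the states with $\nu(s)>0$ in the limit. Say that $s$ is *linked* to $t$ if $s=t$ or $C(s,t)\to\infty$, and consider the equivalence classes generated by the links.

**Lemma.** *In the limit, $\nu_s$ is constant on each class. If $\nu(m,s)>0$, all the states $s'$ with $R_m(s,s')>0$ lie in one class, which depends only on $m$ and on the class of $s$.*

Indeed, $\Delta\to0$ gives $q_s=\nu_s$ in the limit, and $\Xi\to0$ gives $q_s=q_t$ for linked states. This proves the first statement.

Let $s$ be linked to $t$ and let $\nu(m,s)>0$, so that $\nu(m,t)>0$ too. Let $R_m(s,s')>0$ and $R_m(t,t')>0$. By Eq. (3), both $s'$ and $t'$ are retained. By Eq. (8) and Pinsker's inequality, $\tilde R_m(s,s')\to R_m(s,s')$ and $\alpha(m,s)\to0$. Equation (9) then shows that $s'$ is linked to $t'$. Taking first $t=s$, and then following chains of links, proves the second statement. ∎

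The classes thus carry a deterministic automaton with at most $N$ states. Its transitions on pairs of zero probability can be chosen arbitrarily.

To obtain Result 2, start from a subsequence that realizes $\liminf\sigma$, and extract one along which $u$ also converges weakly. The operators $U$ converge in norm, so the limit of $u$ is a stationary memory of the limiting automaton, with the limiting pair law. Summed over classes, it is a stationary memory of the deterministic automaton. This summation leaves $H_\nu$ unchanged, because $\nu_s$ is constant on classes. Hence $\liminf\sigma\ge H_N^{\rm det}$.

Finally, if $\sigma_N=H_N$, a minimizing sequence has $\varepsilon\to0$ because $\sigma\ge H_\nu\ge H_N$. Then $H_N\ge H_N^{\rm det}$. ∎

## IV. Solvable mechanisms of depolymerization

For $0<|v|<\kappa$, let $\sigma_N(v)$ be the infimum of $\sigma$ over enzymes with $N$ open states and speed $v$. Faster enzymes may be included, since slowing all the rates by a common factor leaves $\sigma$ unchanged.

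**Result 3.** *For every stationary sequence:*

*(a) $\sigma_N(v)\le H_\nu+\Lambda(v)$ for every deterministic $N$-state automaton started independently of the sequence;*

*(b) $\sigma_N(v)-\Lambda(v)\to H_N$ as $|v|\to\kappa$, for every $N$;*

*(c) $\sigma_N(v)\to\bar I_\infty+\Lambda(v)$ as $N\to\infty$, for every $v$.*

Thus neither $H_N$ nor $\Lambda(v)$ can be increased in Eq. (6).

Take an automaton $R$ with pair law $\nu$, and put $\rho=1-|v|/\kappa$. Consider the enzyme with only open states, with $w=0$, and with

$$d_m(s,s')=\kappa R_m(s,s'),\qquad a_m(s',s)=\rho\kappa\,Q(m,s|s'),\qquad Q(m,s|s')=\frac{\nu(m,s)R_m(s,s')}{\nu(s')} . \tag{10}$$

These rates generally require fuel, whose cost is included in $\sigma$. If $Q$ vanishes somewhere on the support of $R$, we mix it with a small amount of the uniform law on the pairs $(m,s)$ leading to $s'$, and let this amount go to zero. If $\nu(s')=0$, we use this uniform law itself. A state to which no pair leads has no attachments.

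The total detachment rate is $\kappa$ and the total attachment rate is at most $\rho\kappa$, so the speed is at least $|v|$. A detachment releases $-\ln\rho+\ln(R/Q)$ in units of $k$. By Eq. (3),

$$\sum_{m,s,s'}\nu(m,s)R_m(s,s')\ln\frac{R_m(s,s')}{Q(m,s|s')}=H_\nu . \tag{11}$$

If $R$ is deterministic, each configuration has exactly one detachment transition. The motion then takes place on a tree, as in Bennett's Brownian computers [2]. Every excursion returns to its initial state and releases no net entropy. The enzyme realizes $R$ exactly, and $\sigma=H_\nu-\ln\rho$. This proves (a).

The automaton that stores the last $r$ monomers is deterministic and has $H_\nu=(r+1)\bar I_{r+1}-r\bar I_r$. This tends to $\bar I_\infty$, so (c) follows from (a) and Eq. (6).

For (b), we first show that automata with positive entries approach $H_N$. Modify any automaton by resetting it to $p_0$ with the probability $\delta$ at each step. Its pair law becomes the Abel mean of the laws of $(m_j,s_j)$, which tends to the Cesàro mean $\nu$ as $\delta\to0$. Once resets are present, changing each row by at most $\epsilon$ in total variation changes the pair law by at most $\epsilon/\delta$. All the entries can therefore be made positive with an arbitrarily small change of $H_\nu$.

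Fix such an automaton and let $\rho\to0$ in Eq. (10). A step is a single jump with the probability $1/(1+\rho)$, and the mean number of jumps is $(1+\rho)/(1-\rho)$. The realized automaton is therefore $R+O(\rho)$. A positive automaton contains a reset, so the realized pair law is $\nu+O(\rho)$. The terms $\mp\ln\rho$ of the jumps add up to exactly $-\ln\rho$ in each step, and $\ln(R/Q)$ is bounded. By Eq. (11), $\sigma=H_\nu+\Lambda(v)+O(\rho)$. Together with Eq. (6), this proves (b). ∎

*A sequence of doublets.* Consider the copolymer of Ref. [3] made of independent, equiprobable doublets AA and BB, with a random phase. It has $\bar I_\infty=\frac12\ln2$, but the mechanism of Ref. [3] dissipates at least $\ln2$. Kinetics of any finite order also stays strictly above $\bar I_\infty$, because a window filled with A does not reveal the phase.

Take three states $0$, A and B. Reading $m$ in the state $m$ leads to $0$, and reading $m$ in any other state leads to $m$. The word AB sends every state to B, and a change of species always starts a doublet. The automaton therefore locks onto the phase, and $H_\nu=\frac12\ln2$. At every speed,

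$$\sigma_3(v)=\tfrac12\ln2+\Lambda(v).$$

*Weak correlations.* Suppose that the probability of $m_1=m$, given the past, is

$$\pi_m\big[1+\eta\,\psi_m(m_{1-r},\dots,m_0)\big], \tag{12}$$

with $\pi_m>0$ and a small $\eta>0$. Here $\sum_m\pi_m\psi_m=0$, and each $\psi_m$ has zero mean under the Bernoulli law $\pi$.

Let an automaton read the Bernoulli sequence in a stationary law $p$ of the matrix $\sum_m\pi_mR_m$. The automaton is called irreducible if this matrix is. With $\bar\psi_m(s)$ the conditional mean of $\psi_m$ given $s_1=s$, define

$$\Gamma=\frac12\sum_s p(s)\sum_m\pi_m\,\bar\psi_m(s)^2 .$$

Let $\Gamma_N^{\rm det}$ be the largest value of $\Gamma$ among the finitely many irreducible deterministic automata with at most $N$ states.

**Result 4.** *For the sequences (12) and every $N$,*

$$\sigma_N=\bar I_1-\eta^2\,\Gamma_N^{\rm det}+o(\eta^2). \tag{13}$$

*In contrast, $H_N\le\bar I_1-\eta^2\Gamma+o(\eta^2)$ for every irreducible $N$-state automaton, whether deterministic or not.*

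To see this, write $\nu(m|s)=\pi_m[1+\eta b_m(s)]$. Then $b_m(s)$ is the conditional mean of $\psi_m$ given $s_1=s$ at finite $\eta$. The singlet probabilities are $\pi_m+O(\eta^2)$. Uniformly over automata, we thus have

$$H_\nu=\bar I_1-\frac{\eta^2}2\sum_s\nu(s)\sum_m\pi_m\,b_m(s)^2+O(\eta^3). \tag{14}$$

Whatever precedes them, $r$ consecutive monomers are Bernoulli up to $O(\eta)$. Hence, if $R$ and $\nu(s)$ converge as $\eta\to0$, the limit $p$ of $\nu(s)$ is stationary for $\sum_m\pi_mR_m$, and $b_m(s)\to\bar\psi_m(s)$ wherever $p(s)>0$. For an irreducible automaton, $p$ is unique. This gives the bound on $H_N$ and, by Result 3(a), the upper bound in Eq. (13).

For the lower bound, take enzymes with $\sigma\le\sigma_N+\eta^3$ as $\eta\to0$. Since $\sigma_N\le\bar I_1$, Eq. (14) gives $\varepsilon=O(\eta^2)$. The Lemma applies along a subsequence, since its proof did not require a fixed law for the copolymer.

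On the retained states, write $q(m|s)=\pi_m[1+\eta x_m(s)]$. By Pinsker's inequality, $\Delta=O(\eta^2)$ keeps $x$ bounded, so we may assume that it converges. For distinct linked states, $\Xi=O(\eta^2)$ and $C(s,t)\to\infty$ give $q_s-q_t=o(\eta)$. The limit of $x$ is thus constant on classes. Expanding $\Delta$ to second order in $\sigma\ge H_\nu+\Delta$ yields

$$\sigma\ \ge\ \bar I_1-\frac{\eta^2}2\sum_{s\ \rm retained}p(s)\sum_m\pi_m\big[2\bar\psi_m(s)x_m(s)-x_m(s)^2\big]+o(\eta^2).$$

On each class, the average of the bracket is at most the square of the average of $\bar\psi_m$. The subtracted term is therefore at most $\eta^2\Gamma$, with $\Gamma$ evaluated for the deterministic automaton on the classes. The stationary law of this automaton is a mixture over irreducible components with disjoint supports, and $\Gamma$ is the same mixture of their values. Hence $\Gamma\le\Gamma_N^{\rm det}$. Every sequence $\eta\to0$ has such a subsequence, which proves Eq. (13). ∎

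As an illustration, take $m=\pm1$, $\pi_\pm=\frac12$ and $\psi_m=m\,(m_{-1}+2m_{-2})$, with $\eta<\frac13$. By symmetry, $\bar I_1=\ln2$. For an irreducible two-state automaton reading the Bernoulli sequence, set

$$\lambda_m=R_m(1,1)-R_m(2,1),\qquad \lambda=\tfrac12(\lambda_++\lambda_-),\qquad \gamma=\langle m_0\,\delta_{s_1,1}\rangle .$$

Each further step multiplies the correlation by $\lambda$, so $\langle m_{-i}\,\delta_{s_1,1}\rangle=\lambda^i\gamma$ and

$$\Gamma=\frac{\gamma^2\lambda^2(1+2\lambda)^2}{2\,p(1)\,p(2)} .$$

In a deterministic automaton, each species acts as a reset, the identity or a swap, with $\lambda_m=0$, $1$ or $-1$. The cases $\lambda=\frac12$ and $\lambda=1$ are reducible. The case $\lambda=-1$ has $\gamma=0$. The remaining cases $\lambda=0$ and $\lambda=-\frac12$ have $\Gamma=0$. Thus $\Gamma_2^{\rm det}=0$.

Now let the automaton keep its state with the probability $\frac12$, and otherwise store the monomer just read. Then $\lambda=p(1)=\frac12$ and $\gamma=\frac14$, so that $\Gamma=\frac18$. We conclude that

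$$H_2\le\ln2-\frac{\eta^2}8+o(\eta^2),\qquad\text{whereas}\qquad \sigma_2=\ln2-o(\eta^2).$$

A driven eraser with one bit of memory saves at least $\eta^2/8$ per monomer to leading order. No enzyme with two open states saves anything at this order, whatever its fuel, its speed or its number of intermediate states.

## V. Conclusions

For every enzyme of the class (2), the Landauer bound (1) is strengthened to Eq. (6). The information per monomer is replaced by the uncertainty $H_N$ of the best $N$-state predictor, and a speed term is added. Neither term can be improved. Deterministic automata are realized with the minimal speed term at every speed, and the best random automata are realized in this way near the maximal speed.

Slow erasure behaves differently. Regrowth scrambles a random memory, and the minimum dissipation of an enzyme can lie strictly above the quasi-static cost of a driven device with the same memory. For weakly correlated sequences, this minimum is determined to second order, and the gap can amount to the whole benefit of the memory. A closed expression for $\sigma_N(v)$ at arbitrary correlations and intermediate speeds has not been obtained. In that regime, Results 1 and 3(a) confine it between the values given by random and deterministic automata.
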